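\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{The second freezing window of two-dimensional frozen percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In diameter-frozen percolation on the triangular lattice, open clusters freeze when their diameter reaches $N$. Kiss proved that if the boundary of a frozen cluster stays closed, then all freezing takes place in the critical window around time $1/2$, of width $r_N=N^{-3/4+o(1)}$. Van den Berg and Nolin discovered that if the boundary is allowed to open, then the origin can freeze at a time close to $1$. We determine when freezing occurs in their process. After the critical window it stops. It resumes only in a second window, at times $t$ with $1-t$ of the same order $r_N$, and it then creates clusters of nearly full density. The result holds uniformly over all mixtures of the two boundary rules. The second window disappears as soon as boundary vertices are blocked with probability much larger than $r_N$.
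\end{abstract}

\tableofcontents

\section{Introduction}

Frozen percolation is a model of gelation in which small clusters merge and large ones stop growing. Aldous \cite{Ald} constructed it on the binary tree, with `large' meaning infinite, and showed that it keeps itself critical at all times after the percolation threshold. As Benjamini and Schramm observed (see \cite{Ald}), this process does not exist in the plane. Van den Berg, de Lima and Nolin \cite{BLN} therefore proposed to freeze clusters at a large finite diameter $N$. The basic question about their model is at which times freezing happens. The answer depends on what is done with the closed vertices next to a frozen cluster. We treat a family of rules which contains both of those in the literature.

Let $\mathbb T$ be the triangular lattice, embedded in $\mathbb R^2$ with unit edges. Distances and diameters are taken in the $L^\infty$ norm. Fix $N\in\mathbb N$ and $q\in[0,1]$. Each vertex $v$ receives a label $\tau_v$, uniform on $[0,1]$, and is \emph{marked} with probability $q$, all independently. A vertex is closed, open or frozen, and at time $0$ all vertices are closed. At time $\tau_v$ the following happens.
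\begin{itemize}
\item If $v$ is marked and has a frozen neighbour, it stays closed for ever.
\item Otherwise $v$ opens. If the connected component of open vertices containing $v$ now has diameter at least $N$, all its vertices become frozen. They form a \emph{frozen cluster}, with \emph{freezing vertex} $v$.
\end{itemize}
Frozen vertices never change, and no longer count as open. We call this the $q$-process. It has finite range, so it is a well defined function of the labels and marks. The $1$-process is the one studied by Kiss \cite{Kiss}. The $0$-process is the modified process of van den Berg and Nolin \cite{BN}, that is, the forest fire with a diameter threshold and no regrowth.

Let $\pi_4(N)$ be the critical probability of four alternating arms from the origin to distance $N$, normalised as in \cite{Kiss}. Put
\[
r=r_N:=\frac1{N^2\pi_4(N)}=N^{-3/4+o(1)},\qquad p_\lambda:=\tfrac12+\lambda r .
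\]
We write $B(x;a)$ for the vertices within distance $a$ of $x$, and $B(a):=B(0;a)$.

Kiss \cite{Kiss} showed that in the $1$-process the clusters meeting $B(KN)$ freeze at times $\frac12+O(r)$. In particular the origin freezes with vanishing probability. Van den Berg and Nolin \cite{BN} showed that both statements fail for the $0$-process. They exhibited a configuration, of probability bounded away from $0$, in which the origin freezes in $(1-\eps r,1)$. This shows that late freezing is possible. It does not describe a typical realisation, and it leaves open what happens in $(\frac12,1)$. On a tree, freezing goes on throughout this interval. Here it does not.

\begin{thm}\label{thm:gap}
Let $K>0$ and $\frac12<t_1<t_2<1$. The probability that a cluster meeting $B(KN)$ freezes during $[t_1,t_2]$ tends to $0$ as $N\to\infty$, uniformly in $q$.
\end{thm}

This is a special case of our main result, which locates all the freezing times.

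\begin{thm}\label{thm:main}
For all $\eps,K>0$ there are $\lambda$ and $N_0$ such that, for $N\ge N_0$ and $q\in[0,1]$, the following holds with probability at least $1-\eps$. Every frozen cluster which meets $B(KN)$ is formed at a time in
\[
\Big[\tfrac12-\lambda r,\ \tfrac12+\lambda r\Big]\ \cup\ \Big[1-\lambda r,\ 1-\frac r\lambda\Big].
\]
If $q\ge\lambda r$, only the first interval occurs.
\end{thm}

So the conclusion of Kiss's theorem holds for every fixed $q>0$, and even for $q\gg r$. The phenomenon of \cite{BN} requires $q=O(r)$, and it takes place on exactly one time scale. We also obtain the picture seen from a typical vertex.

\begin{cor}\label{cor:origin}
Let $T$ be the time at which the origin freezes, with $T=\infty$ if it never does.
\begin{enumerate}
\item For every $t<1$ we have $\PP(T\le t)\to0$, uniformly in $q$. If $q/r\to\infty$, then $\PP(T<\infty)\to0$.
\item Let $q=0$ and $\eps>0$. There are $\lambda,\delta>0$ such that, for large $N$, the following holds with probability at least $1-\eps$. If $T<\infty$, then $(1-T)/r\in[1/\lambda,\lambda]$, and a vertex $v\in B(\delta N)$ belongs to the frozen cluster of the origin if $\tau_v\le T$ and never freezes if $\tau_v>T$.
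\end{enumerate}
\end{cor}

For $q=0$, the probability $\PP(T<\infty)$ stays away from $0$ and from $1$ by \cite[Theorem 1.1 and (3.1)]{BN}. Hence the expected density of frozen vertices is negligible until time $1-O(r)$, and then rises to a value strictly between $0$ and $1$. A frozen origin lies in a cluster of volume of order $N^2$. The nearest vertex which never freezes is at distance of order $r^{-1/2}=N^{3/8+o(1)}$. The corresponding lower bound, on an event of positive probability, was noted in \cite[Remark 1.2]{BN}.

Here is why the two windows have the same width. At the end of the critical window, the frozen clusters cut the plane into chambers of diameter less than $N$. When $q=0$ the chambers communicate through passages, where frozen clusters come close to each other. Every such passage contains order $N^2\pi_4(N)=1/r$ vertices, each of which blocks it on its own. So a passage stays shut until the density of closed vertices has dropped to order $r$. The work lies in proving this for all passages at once, although the frozen set is a complicated and non-monotone function of the labels. We do so by comparing every set that the dynamics can produce with the clusters of one percolation configuration, taken before any freezing.

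Our proof takes the results of \cite{Kiss} as an input and does not reprove them. We prove tightness of the rescaled freezing times, but not convergence of their law. That the second window is actually used is known only for $q=0$.

Let us mention related work. The principle that six-arm estimates make a destroyed critical cluster hard to cross is due to Kiss, Manolescu and Sidoravicius \cite{KMS}, and was developed in \cite{BN22}. Those results allow a small density of new open vertices. Here nearly all vertices outside the frozen set are open. The role of blocking vertices, and the second moment estimate for their number, come from \cite{BN}. The stability of near critical connections goes back to Kesten \cite{Kes} and to Garban, Pete and Schramm \cite{GPS}. Freezing by volume behaves very differently \cite{BKN}, and there the boundary rule has little effect \cite{BN22}. See \cite{RSY} for a recent comparison with mean field models.

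The paper is organised as follows. Section \ref{sec:prelim} contains the estimates on ordinary percolation. In Section \ref{sec:main} we deduce the main results from three propositions. The first compares the $q$-process with the $1$-process and is proved in Section \ref{sec:compare}. The other two concern passages and are proved in Section \ref{sec:passage}. The Appendix contains the lower bound on the number of blocking vertices.

\section{Preliminary results on near critical percolation}\label{sec:prelim}

We write $\partial S$ for the outer vertex boundary of $S$, and $A(x;a,b):=B(x;b)\setminus B(x;a)$. A \emph{crossing} of this annulus is a path inside it from its inner to its outer boundary. A set \emph{crosses} the annulus if it contains a crossing. The phrase `for large $N$' means for $N\ge N_0$, where $N_0$ may depend on all parameters already fixed, but not on $q$.

\subsection{Known estimates}

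\begin{defn}
Fix $\lambda_0>0$. A vertex is \emph{early} if $\tau_v\le p_{-\lambda_0}$. The connected components of early vertices are called \emph{atoms}.

Consider sets of non-early vertices in which membership of $v$ is decided from its label and mark, by a rule common to all $v$. Such a set $S$ is a \emph{sprinkling of size} $\Lambda$ if $\PP(v\in S)\le\Lambda r$. We then write $\omega^+$ for the union of $S$ and the early vertices. Such a set $W$ is a \emph{plug set of strength} $s$ if $\PP(v\in W\mid v\text{ not early})\ge sr$.
\end{defn}

In this section $\lambda_0$ and a sprinkling of size $\Lambda$ are fixed, and constants may depend on $\lambda_0$ and $\Lambda$. The early vertices and $\omega^+$ are both Bernoulli configurations in the critical window. For such configurations, and for $m\le n\le N$, we use the following standard facts; see \cite{Kes,Nol,SW} and \cite[Section 2]{Kiss}.

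\begin{itemize}
\item[(P1)] The RSW estimates hold. In particular $A(x;m,n)$ has an open crossing with probability at most $C(m/n)^c$. With the BK inequality, they show that the number of atoms of diameter at least $\delta N$ meeting $B(RN)$ is tight.
\item[(P2)] Four disjoint arms of both colours cross $A(x;m,n)$ with probability at most $C(m/n)^{6/5}$. For six arms of both colours the bound is $C(m/n)^{29/10}$. For three alternating arms in a half-plane whose boundary passes through $x$ it is $C(m/n)^{19/10}$. Five arms coloured (open, closed, open, closed, closed) have probability $\asymp(m/n)^2$. Also $\pi_4(n)\le\pi_4(m)\le C(n/m)^{4/3}\pi_4(n)$.
\item[(P3)] Let $\cA^*(z;n)$ be the event that some configuration lying between the early vertices and $\omega^+$ has four alternating arms in $A(z;3,n)$. Then $\PP(\cA^*(z;n))\le C\pi_4(n)$. See \cite[Lemma 6.3]{DSV} or \cite[Lemma 8.4]{GPS}.
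\end{itemize}

Let $E(\lambda_0,K)$ be the event that no early path of diameter at least $N/2$ meets $B((K+5)N)$. For each $K$, by \cite[Section 2.3]{Kiss},
\begin{equation}\label{eq:E}
\lim_{\lambda_0\to\infty}\liminf_{N\to\infty}\PP(E(\lambda_0,K))=1 .
\end{equation}

\begin{lem}\label{lem:russo}
Let $U$ be a finite union of closed unit squares of $\mathbb Z^2$, and let $U_1,U_2\subset U$ be disjoint unions of such squares. Consider the event that $x+nU_1$ and $x+nU_2$ are joined by an open path in $x+nU$. For $n\le N$, the probability that it holds in $\omega^+$ but not in the early configuration is at most $C(U)(n/N)^{2/3}$. The same holds for closed paths, with the two configurations exchanged.
\end{lem}

\begin{proof}
Let $v$ be at distance $\rho$ from the grid $x+n\mathbb Z^2$. Let $d$ be the minimum of $\rho$ and its distance to the boundaries of the three sets. If $v$ is pivotal, it has four alternating arms to distance of order $d$, and three half-plane arms from there to distance of order $\rho$. By (P2) this has probability at most $C\pi_4(d)(d/\rho)^{19/10}$. There are $O(d\rho)$ vertices for each dyadic pair $(d,\rho)$. Summing, the expected number of pivotal vertices is $O(n^2\pi_4(n))$. Russo's formula gives the bound $C\Lambda r\,n^2\pi_4(n)\le C(n/N)^{2/3}$.
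\end{proof}

\subsection{Stable blocks}

Let $M\ge1000$. A \emph{block} is an annulus $A=A(x;n,Mn)$, and its \emph{core} is $A^\circ=A(x;20n,Mn/4)$. The \emph{crossing clusters} of $A^\circ$ are the components of early vertices of $A^\circ$ which cross $A^\circ$. They have diameter at least $n$.

\begin{defn}
The block is \emph{stable} if every crossing $\gamma\subset\omega^+$ of $A(x;10n,Mn/2)$ meets a connected set of early vertices which crosses $A^\circ$ and lies within distance $n$ of $\gamma$.

Given a plug set $W$, the block is \emph{sealed} if $A^\circ$ has at most two crossing clusters and, in case it has two, some vertex of $W\cap A^\circ$ is adjacent to both. The block is \emph{good} if it is stable and sealed.
\end{defn}

These properties depend only on the vertices of $A$.

\begin{lem}\label{lem:stable}
For all $M$ and $\eps$ there are $a>0$ and $n_1$ such that a block with $n_1\le n\le aN$ is stable with probability at least $1-\eps$.
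\end{lem}

\begin{proof}
Tile the plane by squares of side $\kappa n$, with $\kappa$ small. Around each square meeting $A^\circ$ take a \emph{small annulus}, made of squares of the tiling, with radii about $10\kappa n$ and $n/2$. Consider two events.
\begin{itemize}
\item[(a)] All the connection events of Lemma \ref{lem:russo}, for unions of these squares inside $A$, take the same value in the early configuration and in $\omega^+$.
\item[(b)] Fewer than $1/\kappa$ small annuli are crossed, in $\omega^+$, by three disjoint open arms and a closed arm.
\end{itemize}
By (P2) and Markov's inequality, (b) fails with probability at most $CM^2\kappa^{1/5}$. Fix $\kappa$ so that this is below $\eps/2$. There are now finitely many events in (a), so (a) fails with probability below $\eps/2$ if $a$ is small.

Assume (a) and (b), and let $\gamma$ be as in the definition. Apply (a) to the union of the squares within distance $\kappa n$ of a subpath of $\gamma$ crossing $A(x;12n,Mn/3)$. This gives an early self-avoiding path $\gamma'$, within distance $3\kappa n$ of $\gamma$, which crosses $A^\circ$ and ends at distance more than $n$ from $A^\circ$ on both sides. If $\gamma'$ meets $\gamma$, we are done.

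Suppose it does not. The path $\gamma'$ visits at least $1/\kappa$ squares meeting $A^\circ$. Each of their small annuli is crossed twice by $\gamma'$ and at least once by $\gamma$. If one of them contains an early circuit around its centre, this circuit meets both paths, and its union with $\gamma'$ is the required set. Otherwise each of them has a non-early crossing, hence by (a) a closed crossing in $\omega^+$. This contradicts (b).
\end{proof}

\subsection{Every vertex is surrounded by a good block}

When $A^\circ$ has exactly two crossing clusters, let $X$ be the number of vertices of $A^\circ$ adjacent to both. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:contacts}
For all $M$ and $\eps$ there are $h>0$ and $n_1$ such that, for $n_1\le n\le N/M$,
\[
\PP\big(A^\circ\text{ has exactly two crossing clusters and }1\le X\le h\,n^2\pi_4(n)\big)\le\eps .
\]
\end{lem}

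\begin{lem}\label{lem:good}
For all $R,\eps>0$ and $\eta\in(0,1)$ there are $\delta,s>0$ such that, for large $N$ and every plug set of strength $s$, the following holds with probability at least $1-\eps$. For each $y\in B(RN)$ there is a good block $A(x;n,Mn)$ with
\[
B(y;\delta N)\subset B(x;n)\quad\text{and}\quad B(x;Mn)\subset B(y;\eta N).
\]
\end{lem}

\begin{proof}
Three crossing clusters give six alternating arms in $A^\circ$. Suppose there are exactly two and $X=0$. By planar duality and Menger's theorem, each of the two regions between them contains two disjoint non-early crossings. Again there are six arms. Given the early vertices, none of the $X$ common neighbours lies in $W$ with probability at most $e^{-srX}$. Hence
\[
\PP(A\text{ is not good})\le CM^{-29/10}+\PP(A\text{ is not stable})+\PP\big(1\le X\le hn^2\pi_4(n)\big)+e^{-sh(n/N)^2}.
\]
Choose $M$, then $a\le\min(\eta/2,1/M)$ and $h$, so that each of the first three terms is at most $M^{-5/2}/4$ for $n_1\le n\le aN$. Let $k$ be an integer, and put $n_0=aNM^{-k}$. Choose $s=s(k)$ so that the last term obeys the same bound for $n\ge n_0$.

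For fixed $x$, the $k$ blocks $A(x;M^in_0,M^{i+1}n_0)$ with $0\le i<k$ are independent. So none is good with probability at most $M^{-5k/2}$. Take a union bound over the $O(M^{2k})$ points $x$ of a grid of mesh $n_0/4$ covering $B(RN)$. The result is below $\eps$ for large $k$, and we may take $\delta N=n_0/2$.
\end{proof}

When no plug set is mentioned, we apply this lemma with $W$ the set of all non-early vertices. We shall repeatedly use the following consequence of stability.

\begin{obs}\label{obs:G}
Let $y$ have a block $A$ as in Lemma \ref{lem:good}. Every connected subset of $\omega^+$ which meets $B(y;\delta N)$ and has diameter more than $2\eta N$ meets an atom containing a crossing cluster of $A^\circ$. Such an atom meets $B(y;\eta N)$ and has diameter at least $\delta N$. There are at most two such atoms.
\end{obs}

\subsection{Diameters are not close to the threshold}

\begin{defn}
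A finite connected set $C$ is \emph{admissible} if each edge from $C$ to its complement has at least one endpoint in $\omega^+$ and at most one early endpoint.
\end{defn}

An atom is either contained in an admissible set or disjoint from it. All the unfrozen clusters which concern us, in both windows, will be admissible.

\begin{lem}\label{lem:tie}
For all $R,\eps>0$ there is $\theta\in(0,1/2)$ such that, for large $N$, with probability at least $1-\eps$ no admissible subset of $B(RN)$ has diameter in $[(1-\theta)N,N]$.
\end{lem}

\begin{proof}
Let $C$ be admissible and let $A=A(x;n,Mn)$ be a stable block, where $x=(x_1,x_2)$. Suppose that a lowest vertex of $C$ lies in $B(x;n)$ and that $C$ leaves $B(x;Mn)$. Let $H$ be the part of $A(x;9n,Mn)$ above height $x_2-3n$. We claim that $A^\circ\cap H$ is crossed by three alternating arms of the early configuration.

The set $C$ contains a path $\gamma$ crossing $H$, which splits $H$ into a left and a right part. The bottom of $H$ lies outside $C$. So each part contains an interface between $C$ and its complement, running from the inner to the outer boundary. On each edge crossed by this interface, choose an endpoint in $\omega^+$. Consecutive edges lie in a common triangle, so the chosen vertices form a connected set. By stability it meets a connected set of early vertices which lies in $H$ and crosses $A^\circ$. Call the two early sets so obtained $E_L$ and $E_R$.

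If one of them meets $C$, then $C$ contains a crossing cluster of $A^\circ$. This cluster lies above height $x_2-n$, so it is flanked by two non-early arms in $H$. If neither meets $C$, they lie on different sides of $\gamma$. An early path in $H$ between them would avoid $C$ and yet meet $\gamma$. So there is no such path, and a non-early arm separates them. This proves the claim.

By (P2) and Lemma \ref{lem:stable}, we can fix $M$ and $a\le1/10$ so that, for $n_1\le n\le aN$, the probability that a block is unstable or has these three arms is at most $M^{-9/5}$. The same holds for highest, leftmost and rightmost vertices.

Put $n_0=aNM^{-k}$ and $\theta=n_0/N$. Suppose that $\diam C\in[(1-\theta)N,N]$ is attained in the vertical direction. A lowest and a highest vertex of $C$ lie within distance $n_0$ of points $x,x'\in n_0\mathbb Z^2$ with $|x_2'-x_2-N|\le3n_0$. There are $O(M^{3k})$ such pairs. For each pair, all the $2k$ disjoint blocks of inner radii $M^in_0$, $0\le i<k$, around $x$ and $x'$ must be unstable or have three arms. The total probability is $O(M^{3k-18k/5})$, which is small for large $k$. The horizontal direction is identical.
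\end{proof}

\section{Proof of the main results}\label{sec:main}

Let $F^q_\lambda$ be the set of frozen vertices of the $q$-process at time $p_\lambda$. By a \emph{cluster} we mean a frozen cluster or a connected component of open vertices. Every vertex of a frozen cluster is within distance $N+1$ of its freezing vertex. The following is immediate from the rules.

\begin{obs}\label{obs:atoms}
On $E(\lambda_0,K)$, for every $q$, the following holds in $B(KN)$. At time $p_{-\lambda_0}$ nothing is frozen, and the open vertices are the early ones. From then on, every atom is contained in a single cluster, and every early neighbour of a frozen vertex is frozen.
\end{obs}

The input from \cite{Kiss} is the following.

\begin{thm}[Kiss]\label{thm:kiss}
For all $K,\eps>0$ there are $\lambda,\theta>0$ such that, for large $N$, with probability at least $1-\eps$ every path in $B(KN)$ which avoids $F^1_\lambda\cup\partial F^1_\lambda$ has diameter at most $(1-\theta)N$.
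\end{thm}

Indeed, such a path of diameter at least $N$ forces a cluster to freeze on or next to it after time $p_\lambda$. For large $\lambda$ this is unlikely, by \cite[Theorem 1.3]{Kiss}. For this $\lambda$, \cite[Proposition 3.5]{Kiss} states that with high probability no component of the complement of $F^1_\lambda\cup\partial F^1_\lambda$ meeting the box has diameter in $((1-\theta)N,(1+\theta)N)$.

We now state three propositions, whose proofs are given in the next two sections. The first transfers Theorem \ref{thm:kiss} to the $q$-process. The two processes are built from the same labels.

\begin{prop}\label{prop:compare}
Let $\lambda,K,\delta,\eps>0$. For large $N$, with probability at least $1-\eps$ every vertex of $F^1_\lambda\cap B(KN)$ is within distance $\delta N$ of $F^q_\lambda$.
\end{prop}

The second says that narrow passages are shut. For $s>0$ put
\[
W:=\begin{cases}\{v:\tau_v>1-sr\}&\text{if }q<2sr,\\ \{v:v\text{ is marked and }\tau_v>p_\lambda\}&\text{if }q\ge2sr.\end{cases}
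\]
In both cases $W$ is a plug set of strength $s$ for large $N$.

\begin{prop}\label{prop:passage}
Let $\lambda,K,\eps>0$ and $\eta\in(0,1)$. There are $\delta,s>0$ such that, for large $N$, the following holds with probability at least $1-\eps$. Suppose that a path in $B(KN)$ of diameter at least $N$ avoids $F^q_\lambda$ and $W\cap\partial F^q_\lambda$. Then $B((K+1)N)$ contains a path of diameter at least $(1-\eta)N$ at distance more than $\delta N$ from $F^q_\lambda$.
\end{prop}

The third closes the second window.

\begin{prop}\label{prop:end}
Let $\lambda,K,s,\eps>0$. There is $\sigma\in(0,s)$ such that, for large $N$ and $q<2sr$, the following event has probability at most $\eps$: no cluster meeting $B((K+5)N)$ freezes during $(p_\lambda,1-sr]$, and some cluster meeting $B(KN)$ freezes after time $1-\sigma r$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}

We use each of the following with error probability $\eps/5$. By \eqref{eq:E}, choose $\lambda_0$ so that $E(\lambda_0,K)$ holds. Take $\lambda$ and $\theta$ from Theorem \ref{thm:kiss} for $K+9$. Take $\delta$ and $s$ from Proposition \ref{prop:passage} for $K+8$ and $\eta=\theta/2$. Apply Proposition \ref{prop:compare} with $K+10$ and $\delta/2$. Finally take $\sigma$ from Proposition \ref{prop:end}.

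Suppose that a cluster meeting $B((K+5)N)$ freezes at a time $t>p_\lambda$, and that $t\le1-sr$ or $q\ge2sr$. This cluster lies in $B((K+8)N)$ and avoids $F^q_\lambda$. It also avoids $W\cap\partial F^q_\lambda$, whose vertices are still closed at time $t$. Proposition \ref{prop:passage} gives a path in $B((K+9)N)$ of diameter at least $(1-\theta/2)N$ at distance more than $\delta N$ from $F^q_\lambda$. By Proposition \ref{prop:compare}, this path avoids $F^1_\lambda\cup\partial F^1_\lambda$. This contradicts Theorem \ref{thm:kiss}.

So, with probability at least $1-\eps$, the freezing times of clusters meeting $B(KN)$ lie in $[p_{-\lambda_0},p_\lambda]$ if $q\ge2sr$. If $q<2sr$, they lie in $[p_{-\lambda_0},p_\lambda]\cup[1-sr,1-\sigma r]$. The theorem follows with the constant $\max(\lambda_0,\lambda,2s,1/\sigma)$. \qed

\subsection{Proof of Corollary \ref{cor:origin}}

Take $\lambda$ from Theorem \ref{thm:main} with $K=1$. By (P1) there is $\delta$ such that, with high probability, no path of vertices with labels at most $p_\lambda$ crosses $A(0;3\delta N,N/4)$. Then nothing in $B(3\delta N)$ is frozen at time $p_\lambda$. Together with Theorem \ref{thm:main}, this proves part 1 and the bounds on $(1-T)/r$.

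Let $q=0$ and $W'=\{v:\tau_v>1-\lambda r\}$. Since $N^2r^3\to0$, with high probability every component of $W'$ meeting $B(N)$ has at most two vertices, and $0\notin W'$. A path can go around such a component along its boundary. So at time $1-\lambda r$ all of $B(2\delta N)\setminus W'$ belongs to the open cluster of the origin. A vertex of $W'\cap B(\delta N)$ which opens by time $T$ joins this cluster. One which opens later is enclosed by frozen vertices, together with at most one other vertex, and so it never freezes. \qed

\section{Proof of Proposition \ref{prop:compare}}\label{sec:compare}

In this section $\omega^+=\{v:\tau_v\le p_\lambda\}$. Wherever Observation \ref{obs:atoms} applies, every open cluster of either process at a time in $[p_{-\lambda_0},p_\lambda]$ is admissible.

\subsection{Freezing is local}

Let $Z$ be the set of vertices with label at most $p_\lambda$ which are freezing vertices of the $q$-process or of the $1$-process. A \emph{chain} is a sequence in $Z$ with increasing labels and steps of length at most $10N$.

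\begin{lem}\label{lem:local}
For all $\lambda,K,\eps>0$ there is $R$ such that, for large $N$, with probability at least $1-\eps$ no chain starts outside $B(RN)$ and ends in $B(KN)$.
\end{lem}

\begin{proof}
Let $\eps_0$ be a small absolute constant. Choose $\lambda_0$, then $\theta$, then $\delta$, so that the following hold together with probability at least $1-\eps_0$: the event $E(\lambda_0,10)$; the conclusion of Lemma \ref{lem:tie} in $B(10N)$; and that of Lemma \ref{lem:good} in $B(10N)$ with $\eta=\theta/4$. For $y\in N\mathbb Z^2$, call the square $B(y;N)$ \emph{bad} if the translate of this event to $y$ fails.

Let $z\in Z$ lie in a square which is not bad, and consider a process in which it is a freezing vertex. Then $\tau_z>p_{-\lambda_0}$. Just before $\tau_z$, the open clusters next to $z$ have diameter less than $(1-\theta)N$. Their union with $z$ has diameter at least $N$. So two of them, $C_1$ and $C_2$, have diameter at least $\theta N-2$.

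If a frozen cluster met $B(z;\delta N)$ at this moment, then it, $C_1$ and $C_2$ would contain three different atoms as in Observation \ref{obs:G}. This is impossible. Hence the open vertices of $B(z;\delta N-1)$ are exactly those with label below $\tau_z$. The clusters $C_1$ and $C_2$ then show that $\cA^*(z;\delta N-1)$ occurs.

Split $(p_{-\lambda_0},p_\lambda]$ into $m$ equal intervals $I_1,\dots,I_m$. Call a square \emph{$j$-active} if it is bad, or if it contains a vertex $z$ such that $\tau_z\in I_j$ and $\cA^*(z;\delta N-1)$ occurs. The last event is independent of $\tau_z$. So by (P3) a square is $j$-active with probability at most $\eps_0+C(\delta)/m$. Fix $m$ so that this is at most $2\eps_0$.

These events are independent for squares at distance more than $50N$. If $\eps_0$ is small enough, a Peierls argument shows that a sequence of $j$-active squares with steps at most $12N$ leads from a given square to distance $kN$ with probability at most $Ce^{-ck}$. Count labels below $p_{-\lambda_0}$ as belonging to $I_1$; vertices of $Z$ with such labels lie in bad squares. A chain as in the statement has a stretch in $B((R+10)N)$ with labels in a single $I_j$ and diameter at least $(R-K)N/m-10N$. So its probability is at most $CmR^2e^{-c(R-K)/m}$, which is small for large $R$.
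\end{proof}

\subsection{The two processes freeze together}

Say that two sets are \emph{$\delta$-matched} if their Hausdorff distance is at most $\delta N$ and they contain the same atoms of diameter at least $\delta N$.

Let $D$ be the set of starting points of chains, possibly of one vertex, which end in $B((K+3)N)$. We choose constants in the following order, so that all the listed events hold together with probability at least $1-\eps$.
\begin{enumerate}
\item Choose $R$ so that $D\subset B(RN)$, by Lemma \ref{lem:local}. Put $R'=R+10$.
\item Choose a new $\lambda_0$ so that $E(\lambda_0,R')$ holds. From now on atoms refer to this value.
\item Choose $\theta$ so that the conclusion of Lemma \ref{lem:tie} holds in $B(R'N)$.
\item Choose $L$ so that $|D|\le L$. To see that this is possible, apply Lemma \ref{lem:good} with $\eta=1/4$. By Observations \ref{obs:G} and \ref{obs:atoms}, each frozen cluster in question contains an atom of diameter at least a fixed multiple of $N$. Distinct frozen clusters of one process contain distinct atoms, and (P1) bounds their number.
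\item Put $\delta_L=\min(\delta,\theta/2,1/10)$. For $j=L,\dots,1$, choose $\eta_j$ and then $\delta_{j-1}$ so that the conclusion of Lemma \ref{lem:good} holds in $B(R'N)$ with its pair $(\delta,\eta)$ equal to $(4\eta_j,\delta_j)$, and also equal to $(2\delta_{j-1},\eta_j)$. These scales decrease.
\end{enumerate}
List $D$ as $z_1,z_2,\dots$ in increasing order of labels. We prove the following by induction on $j$.

\medskip\noindent\textbf{Claim.} \emph{The vertex $z_j$ is a freezing vertex of both processes, and its two frozen clusters are $\delta_j$-matched.}
\medskip

This implies the proposition, since the freezing vertex of any cluster of $F^1_\lambda$ which meets $B(KN)$ lies in $D$.

Let $z=z_j$. Let $F$ and $F'$ be the frozen sets of the two processes just before $\tau_z$. Let $U$ and $U'$ be their sets of open vertices at time $\tau_z$, after $z$ has tried to open but before any freezing that this causes. Every vertex of $Z$ within distance $10N$ of $z$ and with a smaller label belongs to $D$. So, by induction, the following holds in $B(z;6N)$. Each of $F,F'$ lies within distance $\delta_{j-1}N$ of the other, and an atom of diameter at least $\delta_{j-1}N$ lies in $F$ if and only if it lies in $F'$. Call an atom \emph{big} if its diameter is at least $4\eta_jN$.

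\medskip\noindent\textbf{Step 1.} \emph{Let $C$ be a component of $U$ which meets $B(z;N+1)$. Then all big atoms of $C$ lie in one component of $U'$. The same holds with $U$ and $U'$ exchanged.}

Let $a,b\subset C$ be big atoms. They avoid $F$, hence also $F'$, so they lie in $U'$. Let $C'$ be the component of $U'$ containing $a$, and suppose that it does not contain $b$. Take a path in $C$ from $a$ to $b$. Let $y$ be the vertex which follows its last visit to $C'$, and let $\beta$ be the union of $b$ with the part of the path from $y$ on. Then $\beta$ is connected and disjoint from $C'$.

The vertex $y$ has label at most $\tau_z$ and is not in $U'$. So it lies in $F'\cup\partial F'$, and some frozen cluster $G\subset F$ meets $B(y;2\delta_{j-1}N)$. The sets $C'$ and $\beta$ meet this ball too. All three are connected subsets of $\omega^+$ of diameter more than $2\eta_jN$. By Observation \ref{obs:G}, each meets an atom containing a crossing cluster of the core of the same good block around $y$. Call these atoms $a_G$, $a_{C'}$ and $a_\beta$.

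By Observation \ref{obs:atoms}, we have $a_G\subset F$, $a_{C'}\subset C'$ and $a_\beta\subset C$. So $a_\beta\ne a_G$. Since $\beta$ avoids $C'$, also $a_\beta\neq a_{C'}$. Finally, $a_{C'}$ has diameter at least $\delta_{j-1}N$ and avoids $F'$. Hence it avoids $F$, and $a_{C'}\ne a_G$. We have found three such atoms, contrary to Observation \ref{obs:G}. The argument is symmetric in the two processes.

\medskip\noindent\textbf{Step 2.} \emph{Proof of the Claim.}

By symmetry we may assume that the component $C$ of $z$ in $U$ has diameter at least $N$. By Observation \ref{obs:G} for the pair $(4\eta_j,\delta_j)$, each vertex of $C$ is within distance $\delta_jN$ of a big atom of $C$. By Step 1 these atoms lie in one component $C'$ of $U'$. Thus $\diam C'\ge(1-2\delta_j)N$.

The same two arguments apply to $C'$. So $C$ and $C'$ contain the same big atoms and are $\delta_j$-matched. The set $C'$ is admissible and $2\delta_j\le\theta$, so item 3 gives $\diam C'>N$. Before $\tau_z$ all open clusters had diameter less than $N$. Hence $C'$ contains $z$ and freezes at time $\tau_z$. \qed

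\section{Proofs of Propositions \ref{prop:passage} and \ref{prop:end}}\label{sec:passage}

In this section $F=F^q_\lambda$. We choose $\lambda_0$ so that $E(\lambda_0,K+5)$ has probability at least $1-\eps/4$, and we work on this event.

\subsection{Passages are shut between the windows}

\begin{proof}[Proof of Proposition \ref{prop:passage}]
Let $\omega^+=\{v:\tau_v\le p_\lambda\}$, so that $F\subset\omega^+$. Apply Lemma \ref{lem:good} in $B((K+1)N)$, with $\eta/10$ in place of $\eta$ and error probability $\eps/2$. Call the resulting constants $3\delta$ and $s$, and assume that its conclusion holds for $W$.

Let $\gamma$ be a path as in the statement. Say that its diameter is attained vertically; the other case is identical. Passing to a subpath, we may assume that $\gamma$ is self-avoiding, that it runs from height $y_1$ to height $y_2\ge y_1+N$, and that it lies strictly between these heights except at its ends. It splits the open strip between these heights into a left and a right side. Consider the rectangle
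\[
Q=[-(K+1)N,(K+1)N]\times[y_1+\eta N/5,\ y_2-\eta N/5].
\]
Call a vertex \emph{near} if it is within distance $\delta N$ of $F$. A vertical crossing of $Q$ by vertices which are not near is a path of the required kind. Suppose there is none. By planar duality there is a horizontal crossing $v_0,\dots,v_k$ of $Q$ by near vertices.

Choose $f_i\in F$ within distance $\delta N$ of $v_i$. These vertices lie in the strip and not on $\gamma$. The vertex $f_0$ is on the left and $f_k$ is on the right. So for some $i$ the vertices $f_i$ and $f_{i+1}$ are on different sides. Both lie in $B(v_i;3\delta N)$.

Let $A=A(x;n,Mn)$ be the good block around $v_i$. The ball $B(x;Mn)$ is contained in the strip. Join each of $f_i,f_{i+1}$ to the boundary of this ball by a path in its frozen cluster. By stability, each of these two paths meets a connected set of early vertices of $A$ which crosses $A^\circ$. By Observation \ref{obs:atoms}, these sets lie in $F$, and so do the crossing clusters $a_1,a_2$ of $A^\circ$ which they meet. All of this lies in the strip and avoids $\gamma$. Hence $a_1$ and $a_2$ are on different sides of $\gamma$, and in particular they are distinct.

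Since $A$ is sealed, some $w\in W\cap A^\circ$ is adjacent to both. This vertex lies in $F$ or in $W\cap\partial F$, so it is not on $\gamma$. Then $a_1\cup\{w\}\cup a_2$ joins the two sides within the strip and avoids $\gamma$, a contradiction.
\end{proof}

\subsection{The end of the second window}

\begin{proof}[Proof of Proposition \ref{prop:end}]
Let $W^*$ be the set of non-early vertices which are marked or have label above $1-sr$. Its density is at most $3sr$. Let $\omega^+=\{v:\tau_v\le p_\lambda\}\cup W^*$, which comes from a sprinkling of size $\lambda_0+\lambda+3s$. Take $\theta$ from Lemma \ref{lem:tie} in $B((K+5)N)$, with error probability $\eps/4$. Since $N^2r^3\to0$, we may also assume that no ball of radius $5$ in this box contains three vertices of $W^*$.

Suppose that no cluster meeting $B((K+5)N)$ freezes during $(p_\lambda,1-sr]$. Then, in this box,
\begin{equation}\label{eq:open}
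\text{every vertex outside }F\cup W^*\text{ is open at time }1-sr.
\end{equation}
Let $C\subset B((K+4)N)$ be an open cluster at a later time. We check that it is admissible. Consider an edge from $u\in C$ to $v\notin C$. Its endpoints are not both early, by Observation \ref{obs:atoms}. If neither were in $F\cup W^*$, then by \eqref{eq:open} they would be in the same cluster from time $1-sr$ on. So one of them is in $\omega^+$.

Now let $z$ be the freezing vertex of a cluster meeting $B(KN)$, with $\tau_z>1-\sigma r$. Just before $\tau_z$, the open clusters next to $z$ have diameter less than $(1-\theta)N$. So two of them, $C_1$ and $C_2$, have diameter at least $\theta N-2$. Put $\rho=\theta N/3$. Choose a self-avoiding path $\gamma$ across $B(z;\rho)$ through $z$, with one half in $C_1$ and the other in $C_2$. It splits this ball into two sides.

We have $z\in W^*$. So one of the two hexagonal circuits at graph distance $1$ and $2$ from $z$ contains no vertex of $W^*$. This circuit separates $z$ from the boundary of the ball. Hence, on each side of $\gamma$, some arc of it joins the two halves of $\gamma$. Each of these two arcs contains a vertex of $F$, since otherwise \eqref{eq:open} would give $C_1=C_2$.

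Thus $F$ has vertices within distance $2$ of $z$ on both sides of $\gamma$. Each is joined in $F$ to the boundary of $B(z;\rho)$. Let $\omega$ be the union of $F$ and the early vertices. By Observation \ref{obs:atoms}, a path of $\omega$ in this ball which starts in $F$ stays in $F$, so it avoids $\gamma$. Therefore $\omega$ has four alternating arms in $A(z;3,\rho)$, and $\cA^*(z;\rho)$ occurs.

This event is independent of $\tau_z$. By (P3), the probability that such a vertex $z$ exists is at most
\[
CN^2\cdot\sigma r\cdot\pi_4(\rho)\le C(\theta)\,\sigma .
\]
It remains to take $\sigma$ small.
\end{proof}

\appendix
\section{Appendix}

Here `open' means early and `closed' means non-early. A second moment argument gives many blocking vertices with positive probability. To obtain them with high probability, we look near the first blocking vertex, which has five arms, and use the many scales around it. A similar use of many scales appears in \cite[Appendix]{Kiss}.

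\subsection{Five arms come with many contacts}

We use \cite[Lemma 3.3]{BN}. It gives $c_0>0$ such that, for $\ell\le N$, the following event $\Gamma_\ell$ has probability at least $c_0$. There is a closed vertical crossing of $[-\ell,\ell]\times[-3\ell,3\ell]$ with at least $c_0\ell^2\pi_4(\ell)$ vertices in $B(\ell)$ which have neighbours joined, by open paths in $[-3\ell,3\ell]\times[-\ell,\ell]$, to the left and to the right side of $B(3\ell)$.

Let $u$ be large and $u_i=2^iu$, and let $m$ be even with $u_m\le N$. All annuli in this subsection have the same centre. Let $\cA(i,j)$ be the event that $A(u_i,u_j)$ has five arms coloured (open, closed, open, closed, closed). Its probability is $\asymp4^{i-j}$.

Let $H_i$ be the event that at least $10^{-4}c_0u_i^2\pi_4(u_i)$ vertices of $A(u_i,u_{i+1})$ are adjacent to two different open clusters of $A(u_0,u_{i+2})$ which cross that annulus. Put
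\[
G_j:=\bigcap_{m/2\le i\le j-3}H_i^c .
\]
This event depends only on $A(u_0,u_{j-1})$.

\begin{lem}\label{lem:five}
For every $\eps>0$, if $m$ and $u$ are large enough, then $\PP(\cA(0,m)\cap G_m)\le\eps4^{-m}$.
\end{lem}

\begin{proof}
We use Kesten's separation of arms, in the form of \cite[Theorem 11, Lemma 15]{Nol}; see also \cite[Definition A.1, Lemma A.2]{Kiss}. Recall that arms are $\xi$-well-separated on the outside if their ends are far from each other and each is attached to a crossing, of its own colour, of a small rectangle just outside the annulus. For every $\zeta>0$ there is $\xi>0$ with the following property. For each $j$ there is an event $S_j$, which depends only on $A(u_{j-1},u_{j+1})$ and has probability at least $1-\zeta$, on which arms in $A(u_0,u_j)$ can be made $\xi$-well-separated on the outside.

Let $m/2\le j\le m-5$. Let $b_j$ be the probability that $G_j$ occurs and $\cA(0,j)$ is realised by $\xi$-well-separated arms. Split according to whether $S_j$ occurs, and use independence of disjoint annuli. This gives
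\begin{equation}\label{eq:upper}
\PP(\cA(0,m)\cap G_m)\le C4^{j-m}b_j+C\zeta4^{-m}.
\end{equation}
We claim that
\begin{equation}\label{eq:lower}
\PP(\cA(0,m)\cap G_j\cap H_j)\ge c(\xi)\,4^{j-m}b_j .
\end{equation}

At the cost of a factor $c(\xi)$, fix the approximate positions of the five outer ends in the event defining $b_j$. Ask also for five arms in $A(u_{j+2},u_m)$, well-separated on the inside and with prescribed ends. This has probability at least $c4^{j-m}$. Finally, ask for a translate of $\Gamma_\ell$, with $\ell=u_j/100$, in the middle of $A(u_j,u_{j+1})$. These three events depend on disjoint sets of vertices.

Join the inner ends to the outer ones by disjoint tubes in $A(u_j,u_{j+2})$, whose widths are at least $c(\xi)u_j$. Route the tube of the closed arm which lies between the two open arms into the bottom and out of the top of the vertical rectangle of $\Gamma_\ell$. Route the two open tubes vertically through the left and right thirds of its horizontal rectangle. Ask for RSW crossings of the appropriate colours which run along the tubes and attach to the given paths.

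Condition on all vertices outside the tubes, including the central square of $\Gamma_\ell$. Each of our events is then increasing in the open tubes and decreasing in the closed ones. So the FKG inequality applies, with the order reversed in the closed tubes, and the crossings cost only a factor $c(\xi)$. On the resulting event $\cA(0,m)$ and $G_j$ occur. The vertices counted in $\Gamma_\ell$ are adjacent to the clusters of both open arms. These clusters are different, because closed arms separate them. Thus $H_j$ occurs, which proves \eqref{eq:lower}.

The events $G_j\cap H_j$ are disjoint as $j$ runs over multiples of $3$. Summing \eqref{eq:lower} and using $\PP(\cA(0,m))\le C4^{-m}$, we find a $j$ with $4^jb_j\le C/(c(\xi)m)$. Insert this in \eqref{eq:upper}, and choose first $\zeta$ small and then $m$ large.
\end{proof}

\subsection{Proof of Lemma \ref{lem:contacts}}

Let $a_1,a_2$ be the two crossing clusters of $A^\circ$, and call their common neighbours in $A^\circ$ \emph{contacts}.

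We first remove contacts near the boundary. A contact within distance $\rho$ of one of the eight corners of $A^\circ$ gives an open arm from distance $2\rho$ to $n$. By (P1) this has probability at most $C(\rho/n)^c$. Any other contact within distance $d\ll\rho$ of the boundary gives three half-plane arms from distance of order $d$ to distance of order $\rho$. Namely, there is one in $a_1$, one in $a_2$, and a closed one between them. By (P2) the total probability is at most $C(Mn/d)(d/\rho)^{19/10}$. So we can fix $d=d_0n$, with $d_0<1$, such that with probability at least $1-\eps/2$ all contacts are at distance more than $d$ from the boundary.

Suppose that there is a contact, and consider a region between $a_1$ and $a_2$ which contains one. By duality, the contacts in this region are exactly the vertices through which all its closed crossings pass. Let $z$ be the first of them along such a crossing, starting from the inside. No other vertex separates $z$ from the inner boundary among the closed paths of the region. By Menger's theorem, two closed paths, disjoint apart from $z$, join $z$ to the inner boundary. A third closed path joins $z$ to the outer boundary. It is disjoint from the first two apart from $z$, as otherwise some crossing would avoid $z$. With $a_1$ and $a_2$ we obtain five arms from $z$ to distance $d$, coloured as in (P2).

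Put $u=2^{-m-1}d$, and choose a point $x'$ of a grid of mesh $u/2$ with $z\in B(x';u/2)$. Then $B(x';u_m)\subset A^\circ$, and $\cA(0,m)$ occurs around $x'$.

Suppose that $A(x';u_0,u_{m/2})$ does not have six alternating arms. Then, for $m/2\le i\le m-3$, the annulus $A(x';u_0,u_{i+2})$ is crossed by just two of its open clusters, one inside $a_1$ and one inside $a_2$. So $H_i$ implies $X\ge10^{-4}c_0u^2\pi_4(n)$. Take $h<10^{-4}c_0(u/n)^2$. Then $X\le hn^2\pi_4(n)$ forces $G_m$.

There are at most $C(M/d_0)^24^m$ choices of $x'$. By (P2) and Lemma \ref{lem:five}, the probability of the remaining event is at most
\[
C(M/d_0)^2\,4^m\Big(2^{-\frac{29}{10}\cdot\frac m2}\,4^{-\frac m2}+\PP(\cA(0,m)\cap G_m)\Big).
\]
This is below $\eps/2$ for large $m$. \qed

\end{document}
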